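\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Blow-up rate, blow-up profile and blow-up set for nonlinear wave equations with frictional and viscoelastic damping terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the singularities of the equation $\partial_t^2u-\Delta u+\mu\partial_tu-\Delta\partial_tu=|u|^p$ in $\R^n$. In every dimension and for every $p>1$, all blow-up solutions behave like solutions of $u''=u^p$. No condition on the sign, the size or the symmetry of the data is needed. Thus, unlike the heat and wave equations, this equation has no critical exponent for the type of blow-up. We also classify the blow-up profiles and show that every nonempty compact set is a blow-up set. For the nonlinearity $|u|^{p-1}u$ we obtain the blow-up rate in the whole Sobolev subcritical range, on arbitrary domains.
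\end{abstract}

\section{Introduction}

The subject of this paper is the formation of singularities in the Cauchy problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{split}
&\partial_t^2u-\Delta u+\mu\partial_tu-\Delta\partial_tu=f(u),\quad t>0,\quad x\in\R^n,\\
&u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x),\quad x\in\R^n,
\end{split}
\right.
\end{equation}
where $\mu\ge0$. Except in Theorem \ref{Thm:1.4} and its proof, $f(u)=|u|^p$ with $p>1$.

For $\mu=1$, Ikehata--Sawada \cite{IS} found that the frictional term governs the linear equation as $t\to\infty$. Ikehata--Takeda \cite{IT} then showed that the threshold between global existence and blow-up for small data is the Fujita exponent $1+\frac2n$ in low dimensions, and D'Abbicco \cite{D} removed the restriction on the dimension. For the strongly damped equation, $\mu=0$, the same question was raised by D'Abbicco--Reissig \cite{DR}. The threshold is now known to be $\frac{10}3$ for $n=2$, $\frac73$ for $n=3$, and the Strauss exponent for radial data when $n\ge4$; see Chen \cite{Ch} and the references therein. For $f(u)=|u|^{p-1}u$ on bounded domains, criteria for blow-up and bounds for the blow-up time can be found in \cite{GS}, \cite{Ka}. These works decide whether a solution blows up, but they do not describe the singularity.

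For the heat and wave equations, such a description depends on a second critical exponent. Consider
\begin{equation}\label{eq:1.2}
\partial_tu-\Delta u=|u|^{p-1}u .
\end{equation}
If $(n-2)p<n+2$, solutions blow up at the rate of the associated ordinary differential equation (Giga--Kohn \cite{GK1}, Giga--Matsui--Sasayama \cite{GMS}). In this range, positive solutions follow the ordinary differential equation uniformly (Merle--Zaag \cite{MZ1}), and their profiles are classified in \cite{FK}, \cite{FL}, \cite{HV}, \cite{V1}. Unless they are constant in space, their blow-up set has dimension at most $n-1$ (Vel\'azquez \cite{V2}). For larger $p$ one meets nonconstant self-similar profiles, faster (type II) blow-up, and blow-up times that depend discontinuously on the data; see \cite{QS}. For the undamped wave equation, Merle--Zaag \cite{MZ2} determined the rate for $p<1+\frac4{n-1}$, while type II blow-up occurs for $n=3$, $p=5$ \cite{KST}.

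To our knowledge, even the blow-up rate has been unknown for \eqref{eq:1.1}. The closest results concern the heat equation with memory $\partial_tu-\Delta u=\int_0^tu^p\,ds$, whose time derivative is the principal part of \eqref{eq:1.1}. Li--Xie \cite{LX} and Souplet \cite{So} obtained the order of growth of those positive solutions which increase in time. This leads to two questions. Which damping term is dominant near a singularity? And up to which exponent $p$ is blow-up governed by the ordinary differential equation?

We show that the viscoelastic term is dominant and that no restriction on $p$ is needed. Put
\begin{equation}\label{eq:1.3}
\beta=\frac2{p-1},\qquad \kappa=\big(\beta(\beta+1)\big)^{\frac1{p-1}},\qquad
b=\frac{2\beta+3}{4(\beta+1)(\beta+2)}=\frac{(p-1)(3p+1)}{8p(p+1)},
\end{equation}
so that $\kappa(T-t)^{-\beta}$ solves $u''=u^p$. We take $(u_0,u_1)\in W^{2,\infty}\times L^\infty$, a class containing the data of the blow-up theorem in \cite{IT}, and denote the maximal existence time by $T$. If $T<\infty$, we call $a$ a blow-up point when $u$ is unbounded on $[0,T)\times B_r(a)$ for every $r>0$. Our main result is the following.

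\begin{thm}\label{Thm:1.1}
Let $n\ge1$, $p>1$ and $(u_0,u_1)\in W^{2,\infty}\times L^\infty$. If $T<\infty$, then
\begin{equation}\label{eq:1.4}
\lim_{t\to T}(T-t)^\beta\|u(t)\|_\infty=\kappa,
\end{equation}
and $(T-t)^\beta u(t,a)\to\kappa$ at every blow-up point $a$. For each $\ve>0$ there exists $C_\ve$ such that
\begin{equation}\label{eq:1.5}
\big|\partial_t^2u-|u|^p\big|\le\ve|u|^p+C_\ve,\qquad
\Big|\partial_tu-\sqrt{\tfrac2{p+1}}\,|u|^{\frac{p+1}2}\Big|\le\ve|u|^{\frac{p+1}2}+C_\ve
\end{equation}
on $[T/2,T)\times\R^n$. Moreover, $T:W^{2,\infty}\times L^\infty\to(0,\infty]$ is continuous.
\end{thm}

The second result gives the shape of the singularity. Its spatial scale is parabolic up to a logarithm, and the constants do not depend on $\mu$.

\begin{thm}\label{Thm:1.2}
Under the assumptions of Theorem \ref{Thm:1.1}, let $a$ be a blow-up point. Then there is an orthogonal projection $\Pi$ of $\R^n$, possibly zero, such that
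\begin{equation}\label{eq:1.6}
\lim_{t\to T}(T-t)^\beta u\Big(t,a+z\sqrt{(T-t)|\log(T-t)|}\Big)=\kappa\big(1+b|\Pi z|^2\big)^{-\beta}
\end{equation}
locally uniformly in $z$. Near $a$, the limit $u(T,\cdot)=\lim_{t\to T}u(t,\cdot)$ exists in $(0,\infty]$, and
\begin{equation}\label{eq:1.7}
\Big(\frac{u(T,a+x)}\kappa\Big)^{-1/\beta}=\frac{b|\Pi x|^2+o(|x|^2)}{2\,|\log|x||}\qquad(x\to0).
\end{equation}
Suppose in addition that $u_0$ and $u_0+u_1$ are radially nonincreasing and bounded below by $(1-\mu)_+^{1/(p-1)}$, and that $u_0+u_1$ is not constant. Then the origin is the only blow-up point, and $\Pi$ is the identity.
\end{thm}

Despite this parabolic behavior, Vel\'azquez's bound on the blow-up set has no analogue.

\begin{thm}\label{Thm:1.3}
Let $n\ge1$, $p>1$, and let $K\subset\R^n$ be nonempty and compact. Then there exist data in $W^{2,\infty}\times L^\infty$ for which $T<\infty$ and the set of blow-up points is exactly $K$.
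\end{thm}

The last result concerns the odd nonlinearity and solutions of arbitrary sign.

\begin{thm}\label{Thm:1.4}
Let $n\ge1$, $p>1$, $(n-2)p<n+2$ and $f(u)=|u|^{p-1}u$. Consider \eqref{eq:1.1} on an arbitrary open set $\Omega\subset\R^n$ with the Dirichlet condition, and let $u_0\in H_0^1\cap L^\infty(\Omega)$, $u_1\in L^2\cap L^\infty(\Omega)$. If $T<\infty$, then there exist $c,C>0$ such that for $t$ close to $T$
\begin{equation}\label{eq:1.8}
c\le(T-t)^\beta\|u(t)\|_\infty+(T-t)^{\beta+1}\|\partial_tu(t)\|_\infty\le C .
\end{equation}
\end{thm}

\begin{rem}
For nonnegative solutions on $\R^n$ the two nonlinearities agree, so Theorems \ref{Thm:1.1} and \ref{Thm:1.2} apply for all $p$. For sign-changing solutions with $f(u)=|u|^{p-1}u$, we leave open both the range $(n-2)p\ge n+2$ and the value of the limit in \eqref{eq:1.4}.
\end{rem}

The starting point of our proofs is that every solution satisfies a one-sided bound $-\Delta u\le C(\partial_tu+u+C)$, whether or not it increases in time. This replaces the monotonicity required by the method of Friedman--McLeod \cite{FM} and by \cite{LX}, \cite{So}. Following the strategy of \cite{MZ1}, we then derive \eqref{eq:1.5} from a Liouville theorem. Since no Lyapunov functional of Giga--Kohn type is available for this purpose, we show instead that ancient solutions are convex in $x$. This argument is modeled on White's work \cite{W} on mean convex flows; see also \cite{CH} for time-increasing solutions of \eqref{eq:1.2}. Other borrowed ideas are indicated where they are used.

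We use the following notation. $B_r(a)$ is the open ball with center $a$ and radius $r$, $B_r=B_r(0)$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The heat semigroup is $e^{t\Delta}$. The positive constants $c$ and $C$ may vary from one line to the next.

Section 2 collects preliminary facts. In Section 3 we prove an a priori estimate, which gives the order of blow-up. Section 4 contains the Liouville theorem and the proof of Theorem \ref{Thm:1.1}. Theorems \ref{Thm:1.2}, \ref{Thm:1.3} and \ref{Thm:1.4} are proved in Sections 5, 6 and 7, respectively.

\section{Preliminaries}

With $w=\partial_tu+u$, the equation \eqref{eq:1.1} is the case $\lambda=1$ of the system
\begin{equation}\label{eq:2.1}
\partial_tu=w-\lambda u,\qquad \partial_tw-\Delta w=f(u)+(1-\mu)(\lambda w-\lambda^2u).
\end{equation}
Solutions are understood through the corresponding integral equations. By the contraction principle, bounded data generate a unique maximal solution, which is bounded on $[0,T']\times\R^n$ for $T'<T$. It depends continuously on the data, and $T$ is lower semicontinuous. If $T<\infty$, then $u$ is unbounded. For $0\le\lambda\le1$, data that are small in $L^\infty$ give a solution on a time interval of length $2$. All of this also holds on an open set with the Dirichlet condition.

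The \emph{rescaling} of $(u,w)$ about $(t_0,x_0)$ by the factor $r>0$ is
\begin{equation}\label{eq:2.2}
\big(r^\beta u,\ r^{\beta+1}w\big)(t_0+rt,\ x_0+\sqrt r\,x).
\end{equation}
Since $p\beta=\beta+2$, it solves \eqref{eq:2.1} with $\lambda r$ in place of $\lambda$.

We use two standard interior estimates for the heat equation \cite{Li}. If $u$ and $w$ are bounded on a cylinder, then on a smaller cylinder with the same top, $\nabla w$ is bounded and $w$ is H\"older continuous. If $\nabla u$ is bounded as well, then $f(u)$ is Lipschitz, and $\partial_tw$ and $\nabla^2w$ are bounded in a H\"older norm there.

The next lemma is a variant of the analysis in \cite{FL}. Here $|B|$ is the operator norm.

\begin{lem}\label{Lem:2.1}
Let $\eta>0$, and let $B(s)$ be a $C^1$ family of symmetric matrices with
\[
B\to0,\qquad B'=-B^2+O(|B|^3+e^{-3\eta s})\qquad(s\to\infty).
\]
Then either $|B(s)|\le e^{-\eta s}$ for all large $s$, or $B(s)=\Pi/s+O(s^{-3/2})$ for some orthogonal projection $\Pi\ne0$.
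\end{lem}

\begin{proof}
Suppose that $\rho=|B|$ exceeds $e^{-\eta s}$ at some large $s$. As long as it does, $|\rho'|\le C\rho^2\le\eta\rho/2$, so the inequality persists. The ordered eigenvalues are Lipschitz and satisfy $\lambda_i'=-\lambda_i^2+O(\rho^3)$ almost everywhere. Hence $\lambda_{\min}+\lambda_{\max}$ decreases strictly to $0$, and so $\rho=\lambda_{\max}$. Then $(1/\rho)'\to1$ and $s\rho\to1$.

The matrix $D=sB$ is therefore bounded, and $dD/dr=D-D^2+O(e^{-r})$ with $r=\log s$. Each eigenvalue solves the scalar version of this equation and thus converges to $0$ or $1$. Both equilibria are hyperbolic, with exponents $\pm1$, so the rate is $O(e^{-r/2})$. It follows that $dD/dr=O(e^{-r/2})$ and $D=\Pi+O(s^{-1/2})$, with $\Pi^2=\Pi$ and $|\Pi|=1$.
\end{proof}

\section{A priori estimates}

In this section $T$ need not be the maximal existence time.

\begin{prop}\label{Prop:3.1}
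Let $u$ solve \eqref{eq:1.1} on $[0,T)$, where $\|u_0\|_{W^{2,\infty}}+\|u_1\|_\infty+T\le M$. Then
\begin{equation}\label{eq:3.1}
u\ge-C,\qquad w\ge-C,\qquad |u|\le C(T-t)^{-\beta},\qquad |w|\le C(T-t)^{-\beta-1},
\end{equation}
where $C$ depends only on $n$, $p$, $\mu$ and $M$.
\end{prop}

All constants in this section have the same dependence. Put $z=e^tu$, so that $\partial_tz=e^tw$ and
\begin{equation}\label{eq:3.2}
(\partial_t-\Delta+\mu-2)\partial_tz=F(t,z):=e^{(1-p)t}|z|^p+(\mu-1)z .
\end{equation}
Since $F\ge-C$, we have $\partial_tz\ge-C$ and $z\ge-C$. These are the first two bounds in \eqref{eq:3.1}.

Choose $z_*\ge1$ such that $F_z\ge0$ and $F\ge cz^p$ for $z\ge z_*$ and $0\le t\le M$. Let $\rho\ge z_*$ be a smooth, convex, nondecreasing function with $\rho(z)=z$ for large $z$. Then $G(t,z)=F(t,\rho(z))$ is smooth and convex in $z$, and
\begin{equation}\label{eq:3.3}
G\ge c(1+z_+)^p,\qquad 0\le G_z\le CG,\qquad |G_t|\le CG .
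\end{equation}
From now on $F$, $G$, $G_z$ and $G_t$ are evaluated along the solution. Because $z\ge-C$, we have $|F-G|\le C$.

\begin{lem}\label{Lem:3.2}
On $(0,T)\times\R^n$ we have $-\Delta z\le C(\partial_tz+C)$.
\end{lem}

\begin{proof}
Let $H(t)=e^{(2-\mu)t}e^{t\Delta}$ and $E(t)=\int_0^tH(s)\,ds$. Define the positive operator
\[
\K h(t)=\int_0^tE(t-s)h(s)\,ds=\int_0^tH(t-s)\int_0^sh(\sigma)\,d\sigma\,ds .
\]
Then $z=u_0+E(t)(u_0+u_1)+\K(F-G)+\K G$. The operator $\Delta E(t)=H(t)-I-(2-\mu)E(t)$ is bounded on $L^\infty$. Hence $\phi=-\Delta z$ and $\nabla z$ are bounded for $t\le T'<T$, and the Laplacians of the first three terms of $z$ are bounded by $C$. By convexity $-\Delta G\le G_z\phi$. Therefore
\begin{equation}\label{eq:3.4}
\phi\le C_1+\K(G_z\phi).
\end{equation}

We look for a supersolution of the form $\Phi=1+\theta(t)\Psi$, where $\theta\ge0$ and
\[
\Psi=\int_0^tH(t-s)G\,ds .
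\]
By \eqref{eq:3.2}, $|\Psi-\partial_tz|\le C$. Since $G_z\partial_tz=\frac d{dt}G-G_t$, \eqref{eq:3.3} gives
\[
G_z\Phi\le\theta\,\frac{d}{dt}G+C_2(1+\theta)G ,
\]
with $C_2$ independent of $\theta$. For $\theta=e^{C_2t}-1$ the right hand side equals $\frac d{dt}(\theta G)$. As $\theta(0)=0$ and $\theta$ is increasing,
\[
\K(G_z\Phi)\le\int_0^tH(t-s)\theta(s)G\,ds\le\theta(t)\Psi=\Phi-1 .
\]
Together with \eqref{eq:3.4} this yields $(\phi-C_1\Phi)_+\le\K\big(G_z(\phi-C_1\Phi)_+\big)$. Gronwall's inequality in $L^\infty$ on $[0,T']$ shows that $\phi\le C_1\Phi$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:3.1}]
Integrating \eqref{eq:3.2} in time, we get
\[
\int_0^tG\,ds\le\partial_tz-\Delta z+(\mu-2)z+C .
\]
Let $Y=e^t(z+C_3)\ge1$ with $C_3$ large, and $Z=\int_0^tY^p\,ds$. Lemma \ref{Lem:3.2}, \eqref{eq:3.3} and the lower bounds for $z$ and $\partial_tz$ imply that $\partial_tY\ge cZ$. By continuity this holds at every point with $t>0$.

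Fix $x$. From $Y^p\partial_tY\ge cZ\partial_tZ$ we obtain $Y^{p+1}\ge cZ^2$, that is, $\partial_tZ\ge cZ^{2p/(p+1)}$. Since $Z$ is finite on $[0,T)$, it follows that $Z\le C(T-t)^{-\beta-1}$. As $Y$ is increasing,
\[
\frac{T-t}2\,Y(t)^p\le Z\Big(\frac{T+t}2\Big)\le C(T-t)^{-\beta-1}.
\]
This is the bound for $u$. The bound for $w$ follows from Duhamel's formula for \eqref{eq:3.2}.
\end{proof}

\section{A Liouville theorem and the blow-up rate}

We consider solutions of \eqref{eq:2.1}, with $0\le\lambda\le1$, which are defined for negative times and satisfy
\begin{equation}\label{eq:4.1}
|t|^\beta|u|+|t|^{\beta+\frac12}|\nabla u|+|t|^{\beta+1}|w|\le M .
\end{equation}
Take a sequence of such solutions whose time intervals exhaust $(-\infty,0)$. By the interior estimates, along a subsequence $u$, $w$, $\partial_tw$ and $\nabla^2w$ converge locally uniformly in $\{t<0\}$.

\subsection{A regularity criterion}

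The following lemma is the counterpart of the nondegeneracy theorem of Giga--Kohn \cite{GK2}.

\begin{lem}\label{Lem:4.1}
For each $M$ there exist $\ve_0,L>0$ with the following property. Suppose that \eqref{eq:4.1} holds on $[-1,0)\times\R^n$ and that
\begin{equation}\label{eq:4.2}
|u(-1,x)|+|w(-1,x)|\le\ve_0\qquad\text{for }|x|\le L+2 .
\end{equation}
Then $u$, $w$, $\partial_tw$ and $\nabla^2w$ are bounded in a H\"older norm on $[-\frac14,0)\times B_{1/4}$, uniformly with respect to the solution and to $\lambda\in[0,1]$.
\end{lem}

\begin{proof}
Let $0<\theta\le\frac1{16}$. Suppose first that $|u|+|w|\le m$ on $\{-1\}\times B_R(x_0)$, and put $m'=m+Me^{-R}$. Then $|u|+|w|\le m'e^{|x-x_0|}$ at $t=-1$ for all $x$. For times at most $1$, the heat semigroup is bounded on the spaces of functions that are $O(e^{|x-x_0|})$ or $O(e^{p|x-x_0|})$. On $[-1,-\theta]$ we have $|u|^p\le C_\theta|u|$, so Gronwall's inequality gives $|u|\le C_\theta m'e^{|x-x_0|}$. Now regarding $|u|^p$ as a source, we obtain
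\begin{equation}\label{eq:4.3}
|u(t,x_0)|+|w(t,x_0)|\le C_0m'+C_\theta(m')^p\le2C_0m'\qquad(-1\le t\le-\theta),
\end{equation}
provided that $m'\le2\ve_0$. Here $C_0$ is independent of $\theta$, while $\ve_0$ depends on $\theta$ and $M$.

Let $\delta=\frac12\min\{\beta,\frac1p\}$ and fix $\theta$ with $4C_0\theta^\delta\le1$. Put $t_j=-\theta^j$ and
\[
m_j=\sup\big\{|t_j|^\beta|u(t_j,x)|+|t_j|^{\beta+1}|w(t_j,x)|\ ;\ |x|\le2+L\theta^{j/4}\big\}.
\]
For $|x_0|\le2+L\theta^{(j+1)/4}$, we apply \eqref{eq:4.3} to the rescaling about $(0,x_0)$ by $\theta^j$, with $R=R_j=\frac L2\theta^{-j/4}$. Choose $L$ so large that $Me^{-R_j}\le\ve_0\theta^{j(\beta-\delta)}$ for all $j\ge0$. By induction,
\[
m_{j+1}\le2C_0\theta^\beta(m_j+Me^{-R_j})\le\ve_0\theta^{(j+1)(\beta-\delta)},
\]
and \eqref{eq:4.3} gives $|u|\le C|t|^{-\delta}$ on $[-1,0)\times B_2$.

Thus $|u|^p+|u|\le C|t|^{-1/2}$ on $B_2$. In Duhamel's formula for $w$ at a point of $B_1$, the exterior of $B_2$ contributes at most $C\int_{-1}^0e^{-c/|s|}|s|^{-\beta-2}ds$. Hence $w$, and then $u$, are bounded on $[-1,0)\times B_1$. On $[-\frac12,0)\times B_{1/2}$ the interior estimate bounds $\nabla w$, and integration from $t=-\frac12$ bounds $\nabla u$. The second interior estimate finishes the proof.
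\end{proof}

\subsection{Classification of ancient solutions}

\begin{prop}\label{Prop:4.2}
Let $n\ge1$ and $p>1$. Let $u$ solve $\partial_t^2u-\Delta\partial_tu=|u|^p$ on $(-\infty,0)\times\R^n$, and assume that $|t|^\beta|u|+|t|^{\beta+1}|\partial_tu|$ is bounded. Then $u\equiv0$, or $u=\kappa(t_*-t)^{-\beta}$ for some $t_*\ge0$.
\end{prop}

\begin{proof}
The pair $(u,w)$ with $w=\partial_tu$ solves \eqref{eq:2.1} with $\lambda=0$, and
\begin{equation}\label{eq:4.4}
u(t)=\int_{-\infty}^tw(s)\,ds,\qquad w(t)=\int_{-\infty}^te^{(t-s)\Delta}|u(s)|^p\,ds .
\end{equation}
The rescaled interior estimates and \eqref{eq:4.4} give, first for $j=1$ and then for $j=2$, the bounds $|\nabla^jw|\le C|t|^{-\beta-1-j/2}$ and $|\nabla^ju|\le C|t|^{-\beta-j/2}$. In particular \eqref{eq:4.1} holds. By \eqref{eq:4.4} and forward uniqueness, either $u\equiv0$, or $u>0$ and $w>0$ everywhere. We assume the latter.

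Write $u=\K(u^p)$, where now
\[
\K h(t)=\int_{-\infty}^t\int_0^{t-s}e^{\sigma\Delta}h(s)\,d\sigma\,ds .
\]
The kernel of $\K$ is strictly positive. Fix a unit vector $e$. Differentiation gives
\begin{equation}\label{eq:4.5}
w=\K(pu^{p-1}w),\qquad
\partial_e^2u=\K\big(pu^{p-1}\partial_e^2u+p(p-1)u^{p-2}(\partial_eu)^2\big).
\end{equation}
All arguments of $\K$ here are $O(|t|^{-\beta-3})$, because $(\partial_eu)^2\le2u\|\partial_e^2u(t)\|_\infty$ for positive $u$. Consider the scale invariant quantity
\[
m=\sup_{t<0,\ x\in\R^n}\frac{-\partial_e^2u}{w}.
\]

We first show that $m<\infty$. Every rescaling about a point $(t_0,x_0)$ with $t_0<0$ satisfies \eqref{eq:4.1} and the above derivative bounds, with the same constants. If $w_k(0,0)\to0$ along a sequence of such rescalings, then by \eqref{eq:4.4} and Fatou's lemma every limit of the sequence vanishes identically. Hence there is $\delta_0>0$ such that \eqref{eq:4.2} holds for all rescalings with $w(0,0)=\delta_0$. We call these rescalings \emph{normalized}; there is one about each point. By Lemma \ref{Lem:4.1}, the values $\partial_e^2u(0,0)=\int_{-\infty}^0\partial_e^2w(s,0)\,ds$ are uniformly bounded for normalized rescalings. Thus $m<\infty$.

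Suppose that $m>0$. The function $J=mw+\partial_e^2u$ is nonnegative, and there are normalized rescalings $(u_k,w_k)$ with $J_k(0,0)\to0$. By \eqref{eq:4.5},
\begin{equation}\label{eq:4.6}
J_k=\K\big(pu_k^{p-1}J_k+p(p-1)u_k^{p-2}(\partial_eu_k)^2\big).
\end{equation}
Let $(U,W)$ be a subsequential limit. By \eqref{eq:4.4} and dominated convergence, $\nabla u_k$ and $\nabla^2u_k$ converge as well. Lemma \ref{Lem:4.1} shows that $W(t,0)\to\delta_0$ as $t\to0$. Hence the limit is nontrivial, and $U,W>0$. Both terms on the right of \eqref{eq:4.6} are nonnegative, so Fatou's lemma at $(0,0)$ gives
\[
mW+\partial_e^2U\equiv0,\qquad\partial_eU\equiv0 .
\]
Then $mW\equiv0$, a contradiction.

Therefore $m\le0$ for every $e$. The function $u(t,\cdot)$ is convex and bounded, hence constant. Finally, $u''=u^p$ and the decay at $-\infty$ give $u'=\sqrt{2/(p+1)}\,u^{(p+1)/2}$, and the assertion follows.
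\end{proof}

\subsection{Proof of Theorem \ref{Thm:1.1}}

\begin{proof}
Let $T<\infty$. By \eqref{eq:3.1} and the interior estimate, $|\nabla w|\le C(T-t)^{-\beta-3/2}$ for $t\ge T/2$. Integration gives $|\nabla u|\le C(T-t)^{-\beta-1/2}$. Hence the rescalings about points $(t_k,x_k)$ by factors $r_k\to0$, where $t_k\le T$ and $t_k\to T$, satisfy \eqref{eq:4.1}. Their limits are described by Proposition \ref{Prop:4.2}.

Suppose that one of the inequalities \eqref{eq:1.5} fails with $C_\ve=k$ at a point $(t_k,x_k)$, for every $k$. Since $\partial_t^2u-|u|^p=\Delta w-\mu(w-u)$, the numbers
\[
r_k^{-1}=\Big(|u|^{\frac1\beta}+|w|^{\frac1{\beta+1}}+|\Delta w|^{\frac1{\beta+2}}\Big)(t_k,x_k)
\]
tend to infinity, and $t_k\to T$. Let $(u_k,w_k)$ be the corresponding rescalings and $(U,W)$ a subsequential limit. As $\partial_t(e^tu)\ge-C$ and $|u_k(0,0)|\le1$, we have $U(t,0)\le1$. So either $U\equiv0$, or $U=\kappa(t_*-t)^{-\beta}$ with $t_*>0$. In both cases $U$ and $W$ are bounded. After a further rescaling about $(0,0)$ by a fixed small factor, \eqref{eq:4.2} therefore holds for large $k$. Lemma \ref{Lem:4.1} implies that
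\[
(u_k,w_k,\Delta w_k)(0,0)\to(U(0),U'(0),0).
\]
By the choice of $r_k$ this limit is not zero. Hence $U(0)>0$ and $U'(0)=\sqrt{2/(p+1)}\,U(0)^{(p+1)/2}$. Then both inequalities \eqref{eq:1.5} hold at $(t_k,x_k)$ for large $k$, even with $C_\ve=0$. This contradiction proves \eqref{eq:1.5}.

Where $u>0$, put $\Theta=(u/\kappa)^{-1/\beta}$. By \eqref{eq:1.5}, for each $\ve\in(0,1)$ there is $\theta_\ve>0$ such that
\begin{equation}\label{eq:4.7}
|\partial_t\Theta+1|\le\ve\qquad\text{wherever }\Theta\le\theta_\ve,\ t\ge T/2 .
\end{equation}
Since $\Theta$ remains positive before time $T$, we get $\Theta\ge\min\{\theta_\ve,(1-\ve)(T-t)\}$. On the other hand, $u$ is unbounded and bounded below, so $\Theta(t_k,x_k)\to0$ for some sequence with $t_k\to T$. Integrating \eqref{eq:4.7} backward, we find for $t$ close to $T$ that
\[
\limsup_{k\to\infty}\Theta(t,x_k)\le(1+\ve)(T-t).
\]
This proves \eqref{eq:1.4}. At a blow-up point $a$ we may take $x_k\to a$, and we obtain $(T-t)^\beta u(t,a)\to\kappa$.

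It remains to show that $T$ is upper semicontinuous at data with $T<\infty$. Otherwise there are $\delta>0$ and data converging to $(u_0,u_1)$ whose solutions exist on $[0,T+\delta)$. By Proposition \ref{Prop:3.1} these solutions are uniformly bounded on $[0,T]$. Then $u$ is bounded, which is impossible.
\end{proof}

\section{Asymptotic behavior near a blow-up point}

In this section we prove Theorem \ref{Thm:1.2}. The scheme is that of \cite{FK}, \cite{HV}, \cite{V1}. The difference is that our linearized operator is neither self-adjoint nor smoothing.

Let $\tau=T-t$, $s=-\log\tau$ and $y=(x-a)/\sqrt\tau$. Define $v=(v_1,v_2)$ by
\[
\tau^\beta u=\kappa(1+\beta v_1),\qquad \tau^{\beta+1}w=\beta\kappa\big(1+(\beta+1)v_2\big).
\]
By \eqref{eq:3.1}, $v$ is bounded, and \eqref{eq:2.1} becomes
\begin{equation}\label{eq:5.1}
\partial_sv=\Lc v+(0,N(v_1))+O(e^{-s}).
\end{equation}
The error is uniform in $y$, and
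\begin{gather*}
\Lc=\diag(0,\Delta)-\tfrac12y\cdot\nabla+1+\mathsf M,\qquad
\mathsf M=\begin{pmatrix}-(\beta+1)&\beta+1\\ \beta+2&-(\beta+2)\end{pmatrix},\\
N(v_1)=|1+\beta v_1|^p-1-(\beta+2)v_1=(\beta+2)v_1^2+O(|v_1|^3).
\end{gather*}
This holds for any center $a$. If $a$ is a blow-up point, then Theorem \ref{Thm:1.1} and Proposition \ref{Prop:4.2} show that $v(s)\to0$ locally uniformly.

\subsection{Linear estimates}

For $m\ge3$, let $X_m$ be the space of continuous $v:\R^n\to\R^2$ with $v=o(\langle y\rangle^m)$ at infinity, normed by $\|v\|_m=\sup\langle y\rangle^{-m}|v|$. (This notation is used only in the present section.) Let $S(\sigma)=e^{\sigma\Lc}$, and let $\mathcal P_k$ be the space of pairs of polynomials of degree at most $k$.

On $\mathcal P_k$ the operator $\Lc$ is triangular with respect to the degree $j$. Its eigenvalues are $1-\frac j2$ and $1-\frac j2-(2\beta+3)$. The nonnegative ones, namely $1$, $\frac12$ and $0$, are semisimple. Their eigenfunctions are, respectively, $(1,1)$, $y_i(1,1)$ and
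\[
h_A=\Big(Ay\cdot y-\tr A,\ \ Ay\cdot y-\frac\beta{\beta+1}\tr A\Big),\qquad A\text{ symmetric}.
\]

\begin{lem}\label{Lem:5.1}
There is a $2\times2$ matrix $\nu_\sigma$ of nonnegative measures on $[0,1]$, each row having total mass one, such that
\begin{equation}\label{eq:5.2}
S(\sigma)v(y)=e^\sigma\int\nu_\sigma(d\ell)\,(e^{\ell\Delta}v)(e^{-\sigma/2}y).
\end{equation}
Moreover, there are $\delta\in(0,\frac14)$ and complementary projections $P_+$, $P_0$, $P_-$ on $X_m$, which commute with $S(\sigma)$ and are consistent for different $m$, with the following properties. The range of $P_+$ is spanned by $(1,1)$ and the $y_i(1,1)$, the range of $P_0$ consists of the $h_A$, and $\|S(\sigma)P_-v\|_m\le Ce^{-\delta\sigma}\|v\|_m$. Finally, for $m>4$,
\begin{equation}\label{eq:5.3}
P_0\big(0,(\beta+2)(Ay\cdot y-\tr A)^2\big)=h_{A^2/b}.
\end{equation}
\end{lem}

\begin{proof}
In this proof let $\tau=-t=e^{-\sigma}$. The function $q(t,x)=\tau\,S(\sigma)v(x/\sqrt\tau)$ solves
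\begin{equation}\label{eq:5.4}
\partial_tq=\diag(0,\Delta)q+\tau^{-1}\mathsf Mq,\qquad q(-1)=v .
\end{equation}
We iterate Duhamel's formula with respect to the off-diagonal entries of $\mathsf M$. These are positive, and we get \eqref{eq:5.2}. The rows have mass one because $(1,1)$ is a solution.

Next we show that $\nu_\sigma$ has little mass near $\ell=0$. Fix $1<\gamma<\min\{\beta+1,\frac32\}$. For $\lambda>0$, the vector $\int e^{-\lambda\ell}\nu_\sigma(d\ell)(1,1)$ solves \eqref{eq:5.4} with $-\lambda$ in place of $\Delta$ and with initial value $(1,1)$. Its larger component is nonincreasing in $t$. With $\theta=1-\frac\gamma{\beta+1}$, the vector $\tau^\gamma(\theta^{-1},1)$ is a supersolution of this cooperative system as long as $\lambda\tau\ge\gamma+(\beta+2)/\theta$. Hence the solution is at most $C(\tau+\lambda^{-1})^\gamma$. Taking $\lambda=1/\ell$, we obtain
\begin{equation}\label{eq:5.5}
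\nu_\sigma([0,\ell])\le C(\tau+\ell)^\gamma .
\end{equation}

The function $e^{\ell\Delta}v$ differs from its second order Taylor polynomial at $0$ by at most $C\ell^{-3/2}|x|^3\langle x\rangle^{m-3}\|v\|_m$. We use this for $\ell>\tau$, and the bound $|e^{\ell\Delta}v|\le C\langle x\rangle^m\|v\|_m$ for $\ell\le\tau$. By \eqref{eq:5.5}, $\int_{(\tau,1]}\ell^{-3/2}\nu_\sigma(d\ell)\le C\tau^{\gamma-3/2}$. Putting $x=\sqrt\tau\,y$, we arrive at
\[
\operatorname{dist}_{X_m}\big(S(\sigma)v,\mathcal P_2\big)\le Ce^{-(\gamma-1)\sigma}\|v\|_m .
\]
So the operator induced by $S(1)$ on $X_m/\mathcal P_2$ has spectral radius at most $e^{1-\gamma}$. Outside the disc of this radius, the spectrum of $S(1)$ consists of $e$, $e^{1/2}$ and $1$, and the Riesz projections have their ranges in $\mathcal P_2$. This gives $P_+$, $P_0$ and $P_-$, with $\delta=(\gamma-1)/2$. They are consistent because the range of $P_-$ is $\{v\,;\,S(\sigma)v\to0\}$.

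To prove \eqref{eq:5.3}, let $v^{(j)}$ be the homogeneous part of degree $j$ of $v\in\mathcal P_4$, and set
\[
\Lambda v=\frac1{2\beta+3}\Big((\beta+2)v_1^{(2)}+(\beta+1)v_2^{(2)}+\frac{\beta+1}2\Delta\big(v_1^{(4)}+v_2^{(4)}\big)\Big).
\]
We have $(\Lc v)^{(2)}=\mathsf Mv^{(2)}+(0,\Delta v_2^{(4)})$, and the two components of $(\Lc v)^{(4)}$ add up to $-2v_2^{(4)}$. Hence $\Lambda\Lc=0$. Also $\Lambda h_A=Ay\cdot y$ and $\mathcal P_4=\ker\Lc\oplus\Lc\mathcal P_4$. It follows that $P_0v=h_B$, where $By\cdot y=\Lambda v$. For the function in \eqref{eq:5.3}, with $Q=Ay\cdot y$,
\[
\Lambda v=\frac{(\beta+1)(\beta+2)}{2\beta+3}\Big(-2Q\tr A+\frac12\Delta Q^2\Big)=\frac{|\nabla Q|^2}{4b}=\frac{A^2y\cdot y}b .\qedhere
\]
\end{proof}

Fix $\eta=\delta/4$. For $\theta\ge0$, let $\tilde v(s)$ be defined by
\begin{equation}\label{eq:5.6}
1+\beta\tilde v_1=(1+\theta e^s)^{-\beta},\qquad 1+(\beta+1)\tilde v_2=(1+\theta e^s)^{-\beta-1}.
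\end{equation}
It corresponds to $\kappa(T+\theta-t)^{-\beta}$ and solves \eqref{eq:5.1} without the error term.

\begin{lem}\label{Lem:5.2}
There is $s_0\ge1$ such that for every center $a$, every $\theta\ge0$, $s\ge s_0$ and $\sigma\ge0$,
\begin{equation}\label{eq:5.7}
|(v-\tilde v)(s+\sigma,y)|\le Ce^{(1+\eta)\sigma}\Big(\|(v-\tilde v)(s)\|_m\langle e^{-\sigma/2}y\rangle^m+e^{-s}\Big).
\end{equation}
\end{lem}

\begin{proof}
Up to $O(e^{-s})$, the difference solves the linear system in which the lower left entry of $\mathsf M$ is replaced by a difference quotient of $|1+\beta v_1|^p$. By \eqref{eq:1.4}, the modulus of this quotient is at most $\beta+2+\eta$ for large $s$. So the Duhamel series is dominated by the one with the constant entry $\beta+2+\eta$. The latter has the form \eqref{eq:5.2}, with rows of mass at most $e^{\eta\sigma}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:1.2}}

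\begin{proof}
\emph{Step 1: bounded $y$.} For $s\ge s_0$ define
\[
\ve(s)=\sup_{s'\ge s_0}e^{-\eta|s-s'|}\|v(s')\|_7+e^{-\eta s}.
\]
Then $\ve(s)\to0$ and $\ve(s')\le e^{\eta|s-s'|}\ve(s)$. We claim that
\begin{equation}\label{eq:5.8}
\|v(s)\|_3\le C\ve(s).
\end{equation}
Given $y$, let $\sigma=2\log\langle y\rangle$. If $s-\sigma\ge s_0$, then \eqref{eq:5.7} with $\theta=0$, started at $s-\sigma$, gives $|v(s,y)|\le C\langle y\rangle^{2+4\eta}\ve(s)$. Otherwise $|v(s,y)|\le C\le C\langle y\rangle e^{-s/2}$. This proves \eqref{eq:5.8}.

Consequently the last two terms of \eqref{eq:5.1} are $O(\ve^2)$ in $X_7$. We integrate the equation for $P_-v$ from $s_0$, and the equation for the bounded function $P_+v$ from $\infty$. Since $2\eta<\delta<\frac12$, both components are $O(\ve^2)$. Writing $P_0v(s)=h_{A(s)}$, we obtain
\begin{equation}\label{eq:5.9}
\|v(s)-h_{A(s)}\|_7+|A'(s)|\le C\ve(s)^2 .
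\end{equation}
If $s_1$ is large and $s,s'\ge s_1$, it follows that
\[
\|v(s')\|_7\le C|A(s)|+C\Big|\int_s^{s'}\ve^2\Big|+C\ve(s')^2\le C|A(s)|+\tfrac12e^{\eta|s-s'|}\ve(s).
\]
Hence $\ve(s)\le C(|A(s)|+e^{-\eta s})$. By \eqref{eq:5.8} and \eqref{eq:5.9}, we have $N(v_1)=(\beta+2)(Ay\cdot y-\tr A)^2+O(\ve^3)$ in $X_{11}$. Thus \eqref{eq:5.3} yields
\[
A'=A^2/b+O(|A|^3+e^{-3\eta s}).
\]
We apply Lemma \ref{Lem:2.1} to $B=-A/b$. In its first alternative we put $\Pi=0$; in that case $\ve(s)\le Ce^{-\eta s}$. In both alternatives,
\begin{equation}\label{eq:5.10}
\|v(s)\|_3\le\frac Cs,\qquad\Big\|v(s)+\frac bs\,h_\Pi\Big\|_7\le Cs^{-3/2}.
\end{equation}

\emph{Step 2: proof of \eqref{eq:1.6} and \eqref{eq:1.7}.} Let $z$ be bounded and $s$ large. Let $v^z$ be the function $v$ formed with the center $a+z\sqrt{\tau s}$. Put $\sigma_*=\frac12\log s$ and $s_*=s-2\sigma_*$, so that $v^z(s_*,y)=v(s_*,y+z)$. By \eqref{eq:5.7} and \eqref{eq:5.10}, $\|v^z(s_*+\sigma)\|_3\le Ce^{(1+\eta)\sigma}/s$. We also have
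\[
h_\Pi(y+z)=|\Pi z|^2(1,1)+2(\Pi z\cdot y)(1,1)+h_\Pi(y).
\]
Since $\|S(\sigma)\|\le Ce^\sigma$, Duhamel's formula in $X_7$ gives
\[
v^z(s_*+\sigma_*)=-\frac bs\,S(\sigma_*)h_\Pi(\cdot+z)+O(s^{\eta-1})=-b|\Pi z|^2s^{-1/2}(1,1)+O(s^{-3/4}).
\]
For $\theta=b|\Pi z|^2\tau$, the function \eqref{eq:5.6} has the same expansion at the time $s_*+\sigma_*$. We apply \eqref{eq:5.7} on the remaining interval, of length $\sigma_*$, and get
\[
|(v^z-\tilde v)(s,0)|\le Cs^{\frac{1+\eta}2-\frac34}\to0 .
\]
This is \eqref{eq:1.6}.

For small $x\ne0$, choose $t$ such that $\tau s=|x|^2$. Then $\tau\sim|x|^2/(2|\log|x||)$, and \eqref{eq:1.6} reads $\Theta(t,a+x)=\tau\big(1+b|\Pi x|^2/|x|^2+o(1)\big)$. Integrating \eqref{eq:4.7} from $t$ to $T$, we obtain the existence of $u(T,a+x)$ and \eqref{eq:1.7}.

\emph{Step 3: radially nonincreasing data.} The function $u^p+(\mu-1)u$ is nonnegative and increasing for $u\ge(1-\mu)_+^{1/(p-1)}$. Hence the Picard iterates for \eqref{eq:2.1}, formed with $e^{-t}$ and $e^{(1-\mu)t}e^{t\Delta}$, keep this lower bound and remain radially nonincreasing. So $a=0$ is a blow-up point. By \eqref{eq:1.6} and symmetry, $\Pi$ is either $0$ or the identity.

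Regard $q=-|y|^{-1}\partial_{|y|}v\ge0$ as a radial function on $\R^{n+2}$. It is bounded at each time, because $\Delta v$ is. Since $u_0+u_1$ is not constant, $-|x|^{-1}\partial_{|x|}e^{t\Delta}(u_0+u_1)$ is continuous and strictly positive. By the integral equations, the infimum $\underline q(s)$ of both components of $q(s)$ over $B_1$ is therefore positive.

The function $q$ solves a cooperative linear system on $\R^{n+2}$. It differs from $\partial_sq=(\Lc-1)q$ by bounded coefficients of order zero, which tend to $0$ locally uniformly as $s\to\infty$. Let $\chi\in C_c(B_1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. By \eqref{eq:5.2}, $e^{-\sigma}S(\sigma)(\chi,\chi)\ge c_0$ on $B_1$ for $\sigma\ge3$, where $c_0>0$ does not depend on $\sigma$. For each fixed $\sigma\ge3$, comparison and Duhamel's formula now give
\[
\underline q(s+\sigma)\ge\tfrac12c_0\,\underline q(s)\qquad\text{for all large }s .
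\]
Taking $\sigma$ large, we find that $\underline q(s)\ge ce^{-\eta s/2}$ along a sequence $s\to\infty$. As $\underline q(s)\le C\|v(s)\|_7$, this excludes $\ve(s)\le Ce^{-\eta s}$. Thus $\Pi$ is the identity. By \eqref{eq:1.7} and radial monotonicity, there is no other blow-up point.
\end{proof}

\section{Existence of solutions with a prescribed blow-up set}

Here we prove Theorem \ref{Thm:1.3}. We place the blow-up time at $t=0$ and write $\tau=-t$ and $P=\partial_t^2-\Delta+\mu\partial_t-\Delta\partial_t$. The approximate solution is built as in the work of Cazenave--Martel--Zhao \cite{CMZ} on the wave equation. Their next step is to solve backward in time, which is an ill-posed problem for $P$. We solve instead a problem with one condition at each end of the time interval.

\begin{lem}\label{Lem:6.1}
There exist $T_0>0$ and a smooth function $\bar u\ge c$ on $[-T_0,0)\times\R^n$, whose blow-up set at $t=0$ is $K$, with the following properties. The residual $R=P\bar u-\bar u^p$ belongs to $L^\infty(-T_0,0;H^k)$ for every $k$. For all $\alpha$ and all $\eta>0$,
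\begin{equation}\label{eq:6.1}
\bar u^{p-1}\le C\tau^{-2},\quad|\partial_x^\alpha\bar u^{p-1}|\le C\tau^{-2-\eta},\quad
|\partial_x^\alpha\bar u^{p-2}|\le C\tau^{-2},\quad|\partial_x^\alpha\bar u^{-1}|\le C .
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be an open ball containing $K$. Let $d$ be the regularized distance to $K$ \cite[Ch.~VI]{St}: it is comparable to the distance, smooth off $K$, and $|\partial^\alpha d|\le Cd^{1-|\alpha|}$. Then $\phi=e^{-1/d}$ is smooth, vanishes exactly on $K$, and satisfies $|\partial^\alpha\phi|\le C\phi^{1-\eta}$ on $B$ for all $\alpha$ and $\eta\in(0,1)$.

Put $\Theta=\tau+\phi(x)$. Let $\Sc^\nu$ be the class of smooth functions $z$ on $[-1,0)\times B$ such that
\[
|\partial_t^j\partial_x^\alpha z|\le C_{j,\alpha,\eta}\Theta^{\nu-j-\eta}\qquad\text{for all }j,\alpha\text{ and }\eta>0 .
\]
Orders add under multiplication, $\partial_x$ preserves the order, and $\partial_t$ lowers it by one. The function $U_0=\kappa\Theta^{-\beta}$ lies in $\Sc^{-\beta}$, and its residual lies in $\Sc^{-\beta-1}$.

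Suppose that $U-U_0\in\Sc^{1-\beta}$, $\sup|U/U_0-1|<\frac12$, and $R_U=PU-U^p\in\Sc^{\nu-2}$, where $1-\beta\le\nu\le2$. Define
\[
z=\frac1{2\beta+3}\Big(\Theta^{\beta+2}\int_{-1}^t\Theta^{-\beta-1}R_U\,dt'+\Theta^{-\beta-1}\int_t^0\Theta^{\beta+2}R_U\,dt'\Big).
\]
Since $-\beta-1<\nu<\beta+2$, we have $z\in\Sc^\nu$. Since $pU_0^{p-1}=(\beta+1)(\beta+2)\Theta^{-2}$, we have $\partial_t^2z-pU_0^{p-1}z=-R_U$. Multiply $z$ by a cut-off function of $\Theta$, equal to $1$ near $0$, whose support is so small that $\sup|(U+z)/U_0-1|<\frac12$. This changes $z$ by a function belonging to every $\Sc^{\nu'}$. Both $(P-\partial_t^2)z$ and
\[
(U+z)^p-U^p-pU_0^{p-1}z=pU_0^{p-1}z\int_0^1\Big(\Big(\frac{U+\theta z}{U_0}\Big)^{p-1}-1\Big)d\theta
\]
lie in $\Sc^{\nu-1}$. Hence $R_{U+z}\in\Sc^{\nu-1}$.

After finitely many steps the residual has positive order, so all its $x$-derivatives are bounded. Let $Y(t)$ solve $Y''+\mu Y'=Y^p$ with $Y(0)=1$, $Y'(0)=0$, and choose $T_0\le1$ such that $\frac12\le Y\le2$ on $[-T_0,0]$. Take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$. Then $\bar u=\zeta U+(1-\zeta)Y$ has a residual supported in $B$. The bounds \eqref{eq:6.1} follow from $U\le\frac32U_0$ and $U^r\in\Sc^{-\beta r}$ for $r\in\R$.
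\end{proof}

Fix an integer $k>\frac n2+4$ and put $V=p\bar u^{p-1}$. On $(-T,0)$ we use the norms
\[
\|h\|_{\mathcal X}=\|\tau^{-1/8}\partial_th\|_{L^2H^k}\quad\text{for $h$ with }h(0)=0,\qquad\|g\|_{\mathcal Y}=\|\tau^{5/8}g\|_{L^2H^k}.
\]

\begin{lem}\label{Lem:6.2}
For small $T$ there is a linear map $\mathcal G:\mathcal Y\to\mathcal X$, bounded uniformly in $T$, such that $(P-V)\mathcal Gg=g$.
\end{lem}

\begin{proof}
First replace $\Delta$ in $P$ by the bounded nonpositive operator $\Delta_\ve=\Delta(1-\ve\Delta)^{-1}$. We impose the conditions $h(0)=0$ and $\partial_th(-T)=0$.

Let $\frac14\le m\le\frac34$ and $\omega=\tau^{-m}$, and let $\|\cdot\|_\omega$ be the norm of $L^2(\omega\,dt\,dx)$. For $h(0)=0$, Hardy's inequality reads $\|h/\tau\|_\omega\le\frac2{m+1}\|\partial_th\|_\omega$. Testing the equation with $-\omega\varphi$ leads to the form
\[
\mathfrak a(h,\varphi)=\iint\partial_th\,\partial_t(\omega\varphi)+\omega\varphi\big(\Delta_\ve\partial_th+\Delta_\ve h-\mu\partial_th+Vh\big).
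\]
It is bounded on the Hilbert space $\{h(0)=0,\ \|\partial_th\|_\omega<\infty\}$. Let $e(t)=-(\Delta_\ve h,h)_{L^2}\ge0$. If $T\le\frac18$, the two terms of $\mathfrak a(h,h)$ that contain $\Delta_\ve$ add up to
\[
\frac12(\omega e)(-T)+\int_{-T}^0\Big(\frac m{2\tau}-1\Big)\omega e\,dt\ge0 .
\]
Since $V\ge0$, we conclude that for small $T$
\[
\mathfrak a(h,h)\ge\Big(1-\frac{2m}{m+1}-2\mu T\Big)\|\partial_th\|_\omega^2\ge\frac18\|\partial_th\|_\omega^2 .
\]
The Lax--Milgram theorem gives a unique solution, with
\begin{equation}\label{eq:6.2}
\|h/\tau\|_\omega+\|\partial_th\|_\omega\le C\|\tau g\|_\omega .
\end{equation}
Functions vanishing near $t=0$ are dense, so the solution for one $m$ is also the solution for every smaller $m$.

We now apply \eqref{eq:6.2} to $\partial_x^\alpha h$, for $|\alpha|=j=0,\dots,k$, with $m=m_j=\frac34-\frac j{2k}$. This is justified by difference quotients. Take $\eta=\frac1{4k}$ in \eqref{eq:6.1}. The commutator with $V$ then contributes at most
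\[
C\sum_{|\alpha'|<j}\big\|\tau^{-1-m_{j-1}/2}\partial_x^{\alpha'}h\big\|_{L^2L^2},
\]
which is controlled by the previous steps. Hence $\|h\|_{\mathcal X}\le C\|g\|_{\mathcal Y}$, uniformly in $\ve$ and $T$. We let $\mathcal G$ be a limit of these solution operators in the weak operator topology, along a sequence $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1.3}]
We have $\|h(t)\|_{H^k}\le\tau^{5/8}\|h\|_{\mathcal X}$. Thus $|h|\le\bar u/2$ on the unit ball of $\mathcal X$ when $T$ is small. Put
\[
\mathcal N(h)=(\bar u+h)^p-\bar u^p-Vh=\bar u^{p-2}h^2\,\Gamma(h/\bar u),
\]
where $\Gamma$ is smooth on $(-1,1)$. Since $H^k$ is an algebra, \eqref{eq:6.1} shows that on the unit ball
\[
\|\mathcal N(h)-\mathcal N(\tilde h)\|_{H^k}\le C\tau^{-2+\frac54}\|h-\tilde h\|_{\mathcal X}.
\]
Therefore $\|\mathcal N(h)-\mathcal N(\tilde h)\|_{\mathcal Y}\le CT^{3/8}\|h-\tilde h\|_{\mathcal X}$. Also $\|R\|_{\mathcal Y}\le CT^{9/8}$. For small $T$, the map $h\mapsto\mathcal G(\mathcal N(h)-R)$ is a contraction of the unit ball.

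Let $h$ be its fixed point. Then $u=\bar u+h>0$ solves $Pu=u^p$. By the equation, $\partial_th\in C([-T,0);H^{k-2})$. So $u$ is the solution with data $(u,\partial_tu)(-T)\in W^{2,\infty}\times L^\infty$. Since $h$ is bounded, the blow-up set of $u$ is $K$.
\end{proof}

\section{Blow-up rate of sign-changing solutions}

Finally we prove Theorem \ref{Thm:1.4}. The nonlinearity is no longer convex, and we use a weighted energy instead. As in Antonini--Merle \cite{AM}, its lower bound comes from placing the vertex of the weight before the blow-up time.

For $T'<T$, the theory of the heat equation gives $w\in C([0,T'];L^2)\cap L^2(0,T';H_0^1)$, $\partial_tw\in L^2(0,T';H^{-1})$ and $u\in H^1(0,T';H_0^1)$. This justifies the computations below. We extend $u$ and $w$ by zero outside $\Omega$. The assumption $(n-2)p<n+2$ means that $\beta+1>\frac n2$, that is,
\[
k:=2\beta+2-\tfrac n2>\beta+1 .
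\]
For $x_0\in\R^n$, $\tau=T'-t$ and $\delta,\theta\in(0,1)$, define
\begin{gather*}
\Phi=\tau^k\Big(1+\frac{\delta^2|x-x_0|^2}\tau\Big)^{-n},\qquad\psi=-\frac{\partial_t\Phi}{p+1},\\
\mathcal E=\int\Phi\Big(\frac{w^2}2-\frac{|u|^{p+1}}{p+1}\Big)+\psi\Big(\frac{|\nabla u|^2}2-(1+\theta)uw\Big)dx,\\
\mathcal D=\int\Phi\Big(\tau|\nabla w|^2+w^2+\frac{|\nabla u|^2}\tau+|u|^{p+1}\Big)dx .
\end{gather*}

\begin{lem}\label{Lem:7.1}
There exist positive $\theta,\delta,\tau_0,c,C$, independent of $x_0$ and $T'$, such that for $\tau\le\tau_0$
\begin{equation}\label{eq:7.1}
\tau\mathcal E'\le-c\,\mathcal D+C,\qquad|\mathcal E|\le C(\mathcal D+1).
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=\delta^2|x-x_0|^2/(\tau+\delta^2|x-x_0|^2)\in[0,1)$ and $\ell=k+n\sigma$. Then
\[
(p+1)\tau\psi=\ell\,\Phi,\qquad-(p+1)\tau^2\partial_t\psi=\big(\ell^2-\ell-n\sigma(1-\sigma)\big)\Phi ,
\]
and $|\nabla\Phi|+\tau|\nabla\psi|\le C\delta\tau^{-1/2}\Phi$. Let $\mathcal I=\tau^{-2}\int\Phi u^2dx$. From \eqref{eq:2.1} we compute
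\begin{equation}\label{eq:7.2}
\begin{split}
\mathcal E'={}&-\int\Big(\Phi|\nabla w|^2-(2+\theta)\psi\nabla u\cdot\nabla w-\frac{\partial_t\psi}2|\nabla u|^2\Big)\\
&-\Big(\frac{p+3}2+\theta\Big)\int\psi w^2-\theta\int\psi|u|^{p+1}-(1+\theta)\int\partial_t\psi\,uw\\
&+\int\big((1+\theta)u\nabla\psi-w\nabla\Phi\big)\cdot\nabla w+O(\mathcal D+\mathcal I).
\end{split}
\end{equation}
The last term collects the contributions of the terms of \eqref{eq:2.1} that contain $\lambda$.

The quadratic form in the first line is positive definite when
\[
\ell^2-\ell-n\sigma(1-\sigma)-\frac{(2+\theta)^2}{2(p+1)}\,\ell^2>0 .
\]
For $\theta=0$ the left hand side is
\[
\frac{\ell}{\beta+1}(\ell-\beta-1)-n\sigma(1-\sigma)\ge k-\beta-1>0 .
\]
We fix $\theta>0$ so small that positivity persists uniformly in $\sigma$. After multiplication by $\tau$, the last line of \eqref{eq:7.2} is at most $C(\delta+\tau)(\mathcal D+\mathcal I)$, and the term with $uw$ is at most $C\sqrt{\mathcal D\mathcal I}$. For small $\delta$ and $\tau_0$ we get $\tau\mathcal E'\le-c\,\mathcal D+C\mathcal I$. Clearly $|\mathcal E|\le C(\mathcal D+\mathcal I)$. Finally, by Young's inequality and the choice of $k$, for every $\ve>0$,
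\[
\mathcal I\le\ve\mathcal D+C_\ve\tau^{-2\beta-2}\int\Phi\,dx\le\ve\mathcal D+C_\ve .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1.4}]
We may assume that $t_0=T-\tau_0>0$. Let $T-\tau_0/2\le T'<T$. By \eqref{eq:7.1}, $\tau\mathcal E'\le-c_1|\mathcal E|+C_1$ on $[t_0,T')$. As $\mathcal E(t_0)$ is bounded uniformly in $x_0$ and $T'$, it follows that $\mathcal E\le C$. If $\mathcal E<-C_1/c_1$ at some time, then $\mathcal E$ decreases from that time on. This is impossible, because $T'<T$ implies $\mathcal E=O(\tau^{k-1})\to0$ as $t\to T'$. Hence $|\mathcal E|\le C$.

We integrate \eqref{eq:7.1} over $r/2\le\tau\le r$, where $r\le\tau_0/2$, and let $T'\to T$. This shows that the rescalings $(u^r,w^r)$ about $(T,x_0)$ are bounded in $L^2(-1,-\frac12;H^1(B_1))$, uniformly in $r$ and $x_0$. Since $\partial_tu^r=w^r-ru^r$, the Sobolev inequality gives
\begin{equation}\label{eq:7.3}
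\|u^r(-1)\|_{L^{p+1}(B_1)}\le C\|u^r(-1)\|_{H^1(B_1)}\le C .
\end{equation}

Let $m(t)=1+\sup_{s\le t}(T-s)^\beta\|u(s)\|_\infty$. Choose $q$ with $\max\{\frac n2,\frac{p+1}p\}<q<\beta+1$. Then $\vartheta=p-\frac{p+1}q$ lies in $(0,1)$. For $r=T-s$ and $s\le t$, \eqref{eq:7.3} gives $\||u^r(-1)|^p\|_{L^q(B_1)}\le Cm(t)^\vartheta$. We combine this with the bound $\|e^{\sigma\Delta}g\|_\infty\le C\sigma^{-n/(2q)}\sup_x\|g\|_{L^q(B_1(x))}$, valid for $\sigma\le1$, and obtain
\[
\big\|e^{(t-s)\Delta}|u(s)|^p\big\|_\infty\le C(T-s)^{-\beta-2}\Big(\frac{T-s}{t-s}\Big)^{\frac n{2q}}m(t)^\vartheta\qquad(T-\tau_0/2\le s<t).
\]
The Dirichlet heat kernel is dominated by the Gauss kernel, and $|u|\le1+|u|^p$. Since $n<2q$, Duhamel's formula yields $\|w(t)\|_\infty\le C(T-t)^{-\beta-1}m(t)^\vartheta$. Integrating $\partial_tu=w-u$, we get $m(t)\le Cm(t)^\vartheta$. So $m$ is bounded, and the upper bound in \eqref{eq:1.8} follows.

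If the lower bound failed, then for some small $r$ the rescaling about $(T,0)$ would have small data at $t=-1$. By Section 2 it would extend beyond $t=0$, which contradicts the maximality of $T$.
\end{proof}

\end{document}
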